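\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{xrem}{Remark}
\newtheorem*{xque}{Question}
\newtheorem*{xexa}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\Int}{\operatorname{Int}}

\begin{document}

\title[Leaves in codimension two]
{Every orientable $3$-manifold is a leaf in codimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Which $3$-manifolds are leaves of foliations of closed manifolds?
Some are not leaves in codimension one. We show that all orientable ones
are leaves in codimension two. The foliation is Lipschitz in general, and it is
$C^\infty$ if, for instance, the $3$-manifold has finitely many ends.
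\end{abstract}

\maketitle

\section{Introduction and statement of results}

Our subject is the realization of manifolds as leaves.
A codimension $q$ {\it foliation} divides a manifold into injectively immersed
connected submanifolds, its {\it leaves}, which are locally arranged like the
fibers of a linear projection onto $\R^q$. We call a foliation {\it Lipschitz}
if its leaves are $C^\infty$ and their tangent planes form a locally Lipschitz
plane field.

Sondow \cite{So} asked in 1975 which manifolds occur as leaves.
If the ambient manifold is open, a leaf can escape to infinity.
In that setting Inaba and Masuda \cite{IM} realized every open orientable
surface as a complete, properly embedded leaf in the $3$-ball.
The original question concerns closed ambient manifolds, in which an open leaf
has to accumulate. Cantwell and Conlon \cite{CC} proved that every surface is
nevertheless a leaf in codimension $1$. This fails in dimension $3$:
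Ghys \cite{G1} and Inaba, Nishimori, Takamura and Tsuchiya \cite{INTT} found
infinite connected sums of lens spaces which are not leaves in
codimension $1$. Whether a second transverse dimension removes the obstruction
is a long-standing problem, recorded for example in \cite[\S1]{Sc}.
We solve it for orientable $3$-manifolds.

\begin{Thm}\label{main}
Every connected orientable $3$-manifold $L$ without boundary is diffeomorphic
to a leaf of a codimension $2$ Lipschitz foliation of a closed smooth
$5$-manifold. The foliation is $C^\infty$ outside a compact subset of the
union of two leaves, both different from $L$.
\end{Thm}

\begin{xrem}
The codimension is optimal, because the example of \cite{G1} is not
homeomorphic to a leaf of any $C^0$ codimension $1$ foliation of a compact
manifold.
\end{xrem}

A closed $L$ is a leaf of $L\times T^2$, so we consider only open $L$ from now on.
We say that $L$ has {\it bounded cuts} if some locally finite family of
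disjoint closed connected orientable surfaces of bounded genus cuts $L$ into parts
each of which has exactly one end. The family may be empty. Nothing is assumed
about the topology of the parts.

\begin{xexa}
Every open orientable $3$-manifold with finitely many ends has bounded cuts,
because finitely many surfaces suffice to separate its ends.
So has every connected sum of closed orientable $3$-manifolds along an infinite
locally finite tree: divide the tree into one-ended subtrees and cut along
the corresponding spheres.
\end{xexa}

\begin{Thm}\label{smooth}
Every connected open orientable $3$-manifold with bounded cuts, in particular
every one with finitely many ends, is diffeomorphic to a leaf of a
codimension $2$ $C^\infty$ foliation of a closed $5$-manifold.
\end{Thm}

For manifolds with one end, the foliation need not depend on the manifold.

\begin{Thm}\label{univ}
There is a codimension $2$ $C^\infty$ foliation of a closed $5$-manifold which
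has, up to diffeomorphism, every connected orientable one-ended $3$-manifold
without boundary among its leaves.
\end{Thm}

This one foliation thus contains the Whitehead manifold and all other
contractible open $3$-manifolds.

\begin{xrem}
The closest earlier result known to us is due to Ghys
\cite[pp.~396--399]{G2}. He realized in a single smooth codimension $2$
foliation all bi-infinite chains made of two given compact blocks.
Meni\~no Cot\'on \cite{MC} used such chains to obtain manifolds which are leaves
in codimension $2$ but not leaves of $C^2$ codimension $1$ foliations.
He pointed out that no such example was known for $C^0$ foliations.
Theorem \ref{smooth} shows that the manifold of \cite{G1} is one.
If one allows compact laminations in place of foliated manifolds, then every
manifold is a leaf \cite{AB}.
\end{xrem}

The proofs rest on three constructions.

(1) In codimension $2$ one can make infinitely many independent changes in a
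leaf, provided that they are of finitely many kinds. Each change is placed at the
far end of a long cylindrical neck. The length of the neck modulo $1$
decides which change occurs (\S2).

(2) There is a fixed periodic family of disjoint handlebodies in $\R^3$, and a
finite set of compact manifolds, such that every one-ended orientable
$3$-manifold arises by replacing each handlebody with a member of the
set (\S3). Together with (1), this gives Theorems \ref{smooth}
and \ref{univ} (\S4).

(3) A surface of large genus can be laid out as a long periodic chain of
handles. This allows one-ended leaves to be joined along surfaces of unbounded
genus, and it is the only place where smoothness is lost (\S5).

\begin{xrem}
The use of Thurston's existence theorem \cite{T} to complete a partial
foliation follows \cite{G2}. The necks in (1) are a simple kind of plug,
in the spirit of Wilson \cite{Wi}. The links in (2) are related to the chainmail
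presentations of closed $3$-manifolds, which go back to Matveev and Polyak
(see \cite{A, MP}).
\end{xrem}

\section{Gluing leaves along long necks}

A {\it piece} is a triple $(V,\G,P)$, where $V$ is a smooth $5$-manifold,
$\G$ is a codimension $2$ foliation transverse to $\partial V$, and $P$ is a
union of leaves whose closure $X$ is compact. The manifold $V$ need be
neither compact nor connected. We require the following.
\begin{itemize}
\item[(a)] $\G$ is Lipschitz, and it is $C^\infty$ outside a compact subset of
$X-\partial V$, called the {\it singular set}.
\item[(b)] $\partial V$ is a finite disjoint union of products $\Sigma\times Q$,
where $\Sigma$ is a closed connected orientable surface and $Q\subset\R^2$ is
open and convex. The foliation induced on $\partial V$ has the leaves
$\Sigma\times\{q\}$.
\item[(c)] There is a nowhere zero continuous vector field $e$ tangent to $\G$
such that $T\G/\R e$ is trivial over each $\Sigma\times\{q\}$.
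\end{itemize}
The singular set will be empty except in \S5.
Condition (c) holds whenever the bundle $T\G$ is trivial.

We may delete from $V$ a closed part of $\partial V$ which misses $X$, as long
as (b) remains true. We may also glue two boundary components by a product
diffeomorphism which matches their intersections with $P$, using collars tangent to
the leaves. This preserves (c). Indeed, $T\G=T\Sigma\oplus\R$ is trivial along the
seam, so the two vector fields give maps $\Sigma\times Q\to S^2$.
On $\Sigma$, the degree of such a map is half the Euler number of $T\G/\R e$,
and so it is zero. The two fields are therefore homotopic and can be patched in a
collar.

We use Thurston's theorem \cite{T} in the following relative form
(see \cite[Theorem 1.2]{Me}).
{\it Let $\gamma$ be a smooth Haefliger structure of codimension $q\geq2$, with
normal bundle $\nu$, on a compact manifold $N$. Suppose that there is a fiberwise
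surjective bundle map $\omega:TN\to\nu$ which equals the differential $d\gamma$
near $\partial N$. Then $N$ has a $C^\infty$ codimension $q$ foliation
which agrees near $\partial N$ with the one defined by $\gamma$.}

\begin{Lem}\label{close}
Let $(V,\G,P)$ be a piece with $\partial V=\emptyset$. Then a neighborhood of
$X$ embeds, with its foliation, in a closed foliated $5$-manifold. The latter
foliation is Lipschitz, and it is $C^\infty$ outside two copies of the singular
set.
\end{Lem}

\begin{proof}
Choose a compact codimension $0$ submanifold $W$ of $V$ with $X\subset\Int W$.
For a component $F$ of $\partial W$, let $o(F)$ be the total index of a vector
field on a collar of $F$ which equals $e$ on the inner boundary and the outward
normal on $F$. If we enlarge $W$ inside $V$ by a trivial handle of index $k$
attached along $F$, then $o(F)$ changes by $(-1)^k$, by the Poincar\'e--Hopf
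theorem. Using $k=1,2$, we make every $o(F)$ zero. By Hopf's theorem, $e$ is then
homotopic along $\partial W$ to the normal field, through nowhere zero fields.

In the double of $W$, take a bicollar $N=\partial W\times[-1,1]$, with last
coordinate $s$, which misses both copies of $X$. Let $\rho:[-1,1]\to[0,1]$ be
smooth and even, zero near $0$, and equal to $|s|$ for $|s|\geq1/2$.
Let $\gamma$ be the pullback of $\G$ by the map $(p,s)\mapsto(p,\rho(s))\in W$.
The projection of $TW$ onto the normal bundle of $\G$ kills $e$.
Over $\partial W$ it is therefore homotopic, through surjections, to one which
kills $\partial_s$. We spread this homotopy over $0\leq s\leq1/2$. This gives a
surjection $\omega$ over $s\geq0$ which equals $d\gamma$ for $s\geq1/2$, and
which near $s=0$ kills $\partial_s$ and is independent of $s$.
It extends to $N$ by the symmetry $s\mapsto-s$. Thurston's theorem now extends
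the two copies of $\G$ across $N$.
\end{proof}

Since $X$ is compact and saturated, the leaves in $P$ remain leaves in the
closed manifold.

Next we construct the necks. Fix a smooth function $\varphi:\R\to[0,1]$ with
$\varphi^{-1}(0)=\{0\}$ and $\varphi(x)=1$ for $|x|\geq1$. For a smooth function
$\psi:\R\to[0,1]$, consider on $\R^2$ the vector field
$$\xi_\psi=\bigl(\varphi(x)+(1-\varphi(x))\psi(y)\bigr)\,\partial_x .$$
Its {\it delay} $T(y)$ is the time needed to flow from $(-2,y)$ to $(2,y)$.
It is infinite exactly when $\psi(y)=0$.

\begin{Lem}\label{delay}
Let $S_1,S_2,\dots$ be compact subsets of $\R$, each disjoint from the closure
of the union of the others. There are numbers $\tau_k$ such that, for any real
numbers $T_k\geq\tau_k$, some $\xi_\psi$ has delay $T_k$ on $S_k$ for all $k$.
\end{Lem}

\begin{proof}
Take compactly supported smooth functions $\psi_k:\R\to[0,1]$ equal to $1$ on
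$S_k$ and to $0$ on the other sets. If
$0<\varepsilon_k\leq2^{-k}/(1+\|\psi_k\|_{C^k})$, then
$\psi=\sum\varepsilon_k\psi_k$ is smooth and at most $1$. Its delay on $S_k$ is
$$\int_{-2}^2\frac{dx}{\varphi+(1-\varphi)\varepsilon_k}.$$
This is continuous in $\varepsilon_k$ and tends to $\infty$ as
$\varepsilon_k\to0$.
\end{proof}

Let $\Lambda_\psi=(\R/\Z)\times[-2,2]\times\R$, with coordinates $(t,x,y)$, be
foliated by the orbits of $\partial_t+\xi_\psi$. The {\it plug} over a surface
$\Sigma$ is $\Sigma\times\Lambda_\psi$, foliated by the products of $\Sigma$ with
these orbits. If $T(y)$ is finite, the leaf which enters the face $x=-2$ at
$(t,y)$ is a compact cylinder over $\Sigma$. It reaches the face $x=2$ at
$(t+T(y),y)$. A union of leaves on which $y$ is bounded has compact closure.

The following proposition is the goal of this section.

\begin{Prop}\label{glue}
Let $(V,\G,P)$ be a piece. Suppose that, for each component $\Sigma\times Q$ of
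$\partial V$, the set $S=\{q\mid\Sigma\times\{q\}\subset P\}$ is discrete and has
countable closure. Let $L$ be a connected manifold obtained from the disjoint union of the
leaves in $P$ by gluing all their boundary components in pairs. The pairing is
arbitrary, but we assume that the gluing maps belong to a finite set of diffeomorphisms
between the surfaces $\Sigma$. Then $L$ is diffeomorphic to a leaf of a
codimension $2$ foliation of a closed $5$-manifold, with the regularity stated
in Lemma {\rm\ref{close}}.
\end{Prop}

\begin{proof}
Order each pair. Sort the pairs into finitely many classes $c$, according to the
two components of $\partial V$ and the gluing map involved. Choose distinct points
$m_c,m_c'\in\R/\Z$, and $\delta>0$ so small that all their
$\delta$-neighborhoods are disjoint.

Each $\overline S$ is compact and countable, so a generic linear function is
injective on it. Hence $Q$ has affine coordinates $(t,y)$ such that
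$\overline S\subset(-\delta,\delta)^2$ and $y$ maps $\overline S$
homeomorphically into $\R$. In particular, $y(S)$ is discrete.
Using these coordinates, glue $\Sigma\times(Q\cap(-\delta,\delta)^2)$ to the
entrance of a plug over $\Sigma$. By Lemma \ref{delay}, we can prescribe the
delays at all points of $y(S)$ modulo $1$. In other words, we can prescribe the
$t$-coordinates of all the exit points.

Let $(q,q')$ be a pair of class $c$, with $y$-coordinates $y$ and $y'$.
We make the cylinder starting at $q$ exit at $(m_c+y',y)$, and the one starting
at $q'$ exit at $(m_c'+y,y')$. For each class $c$, with gluing map
$f:\Sigma\to\Sigma'$, we identify two windows in the exit faces by
$$(p,\,m_c+r,\,r')\sim(f(p),\,m_c'+r',\,r),\qquad |r|,|r'|<\delta .$$
This joins the two cylinders of every pair. We delete all the boundary which has
not been glued. It is disjoint from the closure of the union of $P$ and the
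cylinders, so we obtain a piece without boundary. Its distinguished leaf is $L$
with a compact cylinder inserted along each seam. It is diffeomorphic to $L$,
and Lemma \ref{close} applies.
\end{proof}

\section{Building $3$-manifolds from finitely many tiles}

Let $\chi:\R\to(-\infty,1]$ be a smooth function with $\chi(u)=u+3$ for $u\leq-5/2$,
$\chi(u)>0$ for $u>-3$, and $\chi(u)=1$ for $u\geq-1$. Put
$$Y=\{(u,v,w)\in\R^2\times\CC\mid |w|^2=\chi(u)\}.$$
This is the product of the $v$-axis with a capped half-cylinder, so
$Y\cong\R^2\times\R$. We orient $Y$ and regard $v$ as the height.
Where $u\geq-1$, we write $w=e^{\sqrt{-1}\,\theta}$.

For integers $i\geq0$ and $j$, the {\it cell} $c_{ij}$ is the cube
$$i\leq u\leq i+1,\qquad j\leq v\leq j+1,\qquad 0\leq\theta\leq1 .$$
Fix an integer $d\geq4$. We mark $d$ points, in a row parallel to the $u$-axis,
on the top and on the bottom of each cell. We also mark the centers of its two faces
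$u=\mathrm{const}$. These points are the {\it ports}.
In each cell take a slightly smaller ball, its {\it core}. For each port, attach to the
core a thin U-shaped $1$-handle, a {\it hairpin}, so that the two
hairpins arriving at a port from adjacent cells are hooked like two links of a
chain. We do this periodically. The result is a family of disjoint handlebodies
$H_{ij}$ of genus $2d+2$, the translates of $H=H_{00}$.

Only the $H_{ij}$ with $i\geq1$ will be used. In the column $i=0$ we put instead
the periodic {\it chain} $C_\infty$. It consists of a vertical solid tube through the
cells $c_{0j}$ and of the right-hand hairpins of these cells, prolonged to reach
the tube. Let $C_g$ be the part of $C_\infty$ between the heights $0$ and $g$,
with two rounded caps added. It is a handlebody of genus $g$. We write $C_g+j$
for its vertical translate by $j$.

Each handle of $C_g$ spans a disk, its {\it hole}, which is pierced once by the
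left hairpin of a cell $c_{1j}$. That hairpin in turn spans a flat tongue, which is
pierced once by the handle. A regular neighborhood of the union of $C_g$ and its
holes is a ball. It contains $C_g$ and the tips of $g$ tongues. We call this
ball, with these contents, the {\it socket} of genus $g$.

A {\it tile} is a compact connected orientable $3$-manifold with one boundary component
identified with $\partial H$, and with at most one other, identified with
$\partial C_g$ for some $g\leq d$.

\begin{Prop}\label{tiles}
For each $d\geq4$ there is a finite set $\BB$ of tiles with the following
property. Let $N$ be a connected oriented one-ended $3$-manifold without
boundary. Let $\iota_k:C_{g_k}\to N$ be a locally finite family, possibly finite
or empty, of orientation preserving embeddings with disjoint images.
Let $N^\circ$ be the complement of the interiors of these images.
\begin{itemize}
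\item[(1)] If all $g_k\leq d$, then $N^\circ$ is diffeomorphic to a manifold
obtained from $Y$ by replacing each $H_{ij}$, $i\geq1$, with a member of $\BB$.
\item[(2)] For arbitrary $g_k$, there are a numbering of the family and
integers $n_k>g_k$ such that the following holds whenever $j_1,j_2,\dots$ are
integers with $j_{k+1}-j_k\geq n_k$. The manifold $N^\circ$ is diffeomorphic to
one obtained from $Y$ by removing the interiors of the $C_{g_k}+j_k$ and
replacing each $H_{ij}$, $i\geq1$, with a member of $\BB$ having connected
boundary.
\end{itemize}
In both cases the diffeomorphism respects the identifications of the boundary
components with the surfaces $\partial C_{g_k}$.
\end{Prop}

\begin{proof}
All links below are locally finite and have compact components, and all
surgeries are integral. A surgery is undone by surgery on the dual link, formed
by the cores of the new solid tori.

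\medskip\noindent
{\bf Step 1. A surgery presentation.}
Take the images under the $\iota_k$ of the boundaries of the holes, and push them
slightly into $N^\circ$. Do surgery on these curves, with the framing given by a
surface parallel to $\partial N^\circ$. In the new manifold $N_1$ the original curves
bound disjoint disks, each pierced once by the corresponding dual knot.
So the $\iota_k$ extend to disjoint embeddings of sockets, and the dual link
meets each socket exactly in the edges of its tongue tips.

Since $N_1$ has one end, it is exhausted by compact connected submanifolds with
connected boundaries. On each of these boundaries choose disjoint curves which
cut it into a connected planar surface, and do surgery on them with the surface
framing. The surfaces are then replaced by spheres. By the theorem of
Lickorish and Wallace \cite{L,Wa}, further surgeries turn the first compact part
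into a ball and each later part into $S^2\times[0,1]$. The result is $\R^3$.
By general position, all these surgeries can be made disjoint from the sockets
and from the earlier dual links.

Reversing the process, we find a framed link $K$ and a locally finite family of
sockets in $Y$, such that $K$ meets the sockets exactly in the edges of the tongue
tips. The manifold $N^\circ$ is obtained by surgery on $K$ and removal of the
handlebodies in the sockets.

\medskip\noindent
{\bf Step 2. Spanning $K$ by bands.}
We will use the following fact twice.

\smallskip
$(*)$ {\it An orientation preserving diffeomorphism of $Y$ moves any given locally
finite graph into the region $\{u>1,\ v>0,\ 0<\theta<1\}$, in such a way that $v$
is proper on the graph.}
\smallskip

To see this, identify $Y$ with $\R^2\times\R$. After a small isotopy the graph
misses the nonpositive vertical axis. Pushing each sphere about the origin toward
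its north pole moves the graph into a round cone about the positive vertical axis.
A height preserving diffeomorphism then moves it into the required region.

Retract the tongue tips from the sockets. This changes $K$ into a link $K'$
which misses the sockets. Apply $(*)$ to $K'$ and consider a generic projection
along $\theta$. Number the components. By crossing changes, we make each component
unknotted and make it pass over all components with larger numbers. Let $K''$ be
the resulting link. After an isotopy in the $\theta$-direction, its components
lie in disjoint slabs $\theta_1<\theta<\theta_2$. Since $v$ is proper on $K''$,
they lie in a locally finite family of disjoint boxes. Thus $K''$ bounds a
locally finite family of disjoint embedded disks. We may take the arcs along which the
crossings are changed, and the disks, to miss the sockets.

A {\it finger} is a thin band attached by one end to the boundary of one of
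these disks. Each crossing change is undone by sending two fingers toward each
other along its arc and clasping their tips. The tongue tips are restored by
further fingers. By general position, the fingers are otherwise disjoint, and
they meet the interiors of the disks only by passing transversely through them.
So $K$ is the boundary of an immersed surface $\Delta$ {\it all of whose
components are disks}.

Each of the embedded disks carries finitely many finger attachments and passages.
By an ambient isotopy supported near the disk, we shrink it to a thin
neighborhood of a tree, of valence at most $3$, which joins them.
Then $\Delta$ consists of disjoint thin bands joining a locally finite family of disjoint
balls, which we call {\it coupons}. A coupon is a socket, or it contains one of the
following standard configurations: the end of a band, a fork of three bands,
a clasp of two band ends, or one band passing through another.
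The framing of a component of $K$ differs by an integer from the framing given by
$\Delta$. We record this by two more kinds of coupon, each containing a piece of band with a
mark $+1$ or $-1$.

\medskip\noindent
{\bf Step 3. Placing $\Delta$ in the cells.}
Now $\Delta$ and its coupons form a thickened graph, to which we apply $(*)$.
Put each coupon in a standard position, with its bands leaving downward, and make
the projection and the height function generic. As for any tangle diagram,
horizontal planes then divide $\Delta$ into a sequence of layers. Each layer
consists of finitely many vertical bands and one {\it event}: a crossing, a half
twist, a maximum, a minimum, or a coupon. The sequence of layers determines $\Delta$ and
its sockets up to a diffeomorphism of $Y$. Apart from the sockets of genus greater
than $d$, there are finitely many kinds of event. Each of them involves at most $d$
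consecutive bands below it and at most $d$ above it.

We redraw the layers in successive rows of cells $c_{ij}$, $i\geq1$, with
the bands passing between cells through the ports. Rows of three kinds are used:
\begin{itemize}
\item[(i)] all bands are vertical;
\item[(ii)] one band moves to the next port on its left or right, this port being
free, and it passes through a side port if it changes column;
\item[(iii)] one cell contains a fixed model of an event and nothing else, and
the bands in the other cells are vertical.
\end{itemize}
The rows are infinite to the right. So finitely many rows of kind (ii) bring the bands
of the next event into a column of their own, and a row of kind (iii) then performs the
event. In case (1), this places all of $\Delta$.

In case (2) we treat all the sockets differently. We number them by height. At the
cost of extra crossings, we may assume that each socket lies to the left of all
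other bands in its layer. When a socket of genus $g$ is due and $m$ bands are
present, we first bring them to the $m$ leftmost ports. Then we use $g$
consecutive rows of a fourth kind:
\begin{itemize}
\item[(iv)] every band moves one port to the left, except for the first, which ends
as the tongue spanned by the left hairpin of $c_{1j}$.
\end{itemize}
These $g$ tongues and the translate of $C_g$ beside them form the
socket. Let $n_k$ be the distance obtained between the starting heights of the
$k$th and $(k+1)$st sockets. Inserting rows of kind (i) increases these distances as we
please, and a vertical translation adjusts $j_1$.

In both cases, only finitely many configurations occur in the cells, and they
can be listed in terms of $d$ alone.

\medskip\noindent
{\bf Step 4. Cutting the bands.}
We use the following Kirby move (see \cite[Chapter 5]{GS} for the calculus).
Cut a short piece out of a band. Since the components of $\Delta$ are disks, this
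splits a component $J$ of $K$ into two components $J'$ and $J''$, which we frame
by the surface and the marks. Add a small $0$-framed ring $R$ which hooks the two
new band ends, and whose spanning disk contains the core of the piece removed.
This does not change the result of surgery. Indeed, sliding $J'$ over $J''$ along
the piece removed gives back $J$ with its framing. After the slide, $R$ is a
$0$-framed meridian of $J''$ which encircles nothing else, so $R$ and $J''$ cancel.

Apply this move wherever a band passes between two cells with $i\geq1$.
Each component of $K$ is cut finitely many times. The moves for this component take
place in a small neighborhood of its union with the cutting arcs.
These neighborhoods are disjoint and locally finite, and they miss the
handlebodies in the sockets. So all the moves can be made at once.

At each port where we cut, we arrange the result in a fixed way. The edge of the
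band end coming from the left or from below follows the hairpin of its own cell.
The ring $R$ follows the opposite hairpin and closes up in the core of the other
cell, where it hooks the second band end. Now every component of the new link
lies in a single $H_{ij}$ with $i\geq1$. The framed link in $H_{ij}$, together with
the socket in $H_{ij}$ if there is one, is determined by the configuration in the cell.
Doing the surgery in $H_{ij}$, and removing the handlebody of that socket, gives a tile from a
finite list $\BB$.
\end{proof}

\section{Realizing $3$-manifolds as leaves of smooth foliations}

We first make $Y$ a leaf, in a way that will serve in \S5 as well.
Choose a smooth nonincreasing function $\ell:(0,\infty)\to\R$ with
$\ell(x/2)=\ell(x)+1$ and $\ell=0$ on $I=[4/5,6/5]$. Put $\lambda(x,y)=\ell(x)$
for $x>0$ and $\lambda(x,y)=\infty$ for $x\leq0$, and set $\chi(\infty)=1$.

Let $a$ and $b$ be commuting diffeomorphisms of $\R^2$. We assume that $a$ is a
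linear map of norm at most $1$ which halves the coordinate $x$, and that $b$
preserves $\lambda$ and $I\times\R$. Consider the smooth $5$-manifold
$$\widetilde V=\{(u,v,w,q)\in\R^2\times\CC\times\R^2\mid
|w|^2=\chi(u+\lambda(q))\},$$
foliated by the level sets of $q$. The maps
$$(u,v,w,q)\mapsto(u-1,v,w,a(q)),\qquad(u,v,w,q)\mapsto(u,v-1,w,b(q))$$
generate a free and proper action of $\Z^2$ which preserves the foliation. Let
$V_0$ be the quotient.

Let $Z\subset I\times\R$ be a set of points whose $\Z^2$-orbits are free and
distinct, and suppose that $\bigcup_jb^j(Z)$ is bounded. For $z\in Z$, the leaf
$Y_z$ given by $q=z$ is a copy of $Y$. Each of its points has a representative
with $u,v\in[0,1]$ and $q=a^ib^j(z)$, $i\geq-4$. Hence the union of the leaves $Y_z$
has compact closure.

Put $Q=\{x<7/10\}$. The translates of $H$ are disjoint, so $H\times\overline Q$
embeds in $V_0$. The subset $H\times\{a^ib^j(z)\}$ is the handlebody $H_{ij}$ of
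$Y_z$, and $a^ib^j(z)$ lies in $Q$ exactly when $i\geq1$. The closure of the union
of the $Y_z$ misses $H\times\partial Q$. Therefore
$$V_1=V_0-\bigl((\Int H\times Q)\cup(H\times\partial Q)\bigr)$$
is a piece, with boundary $\partial H\times Q$ and with the distinguished leaves
$Y_z-\bigcup_{i\geq1}\Int H_{ij}$. Condition (c) holds with $e=\partial_v$.
These leaves meet the boundary over the set
$$S=\{a^ib^j(z)\mid i\geq1,\ j\in\Z,\ z\in Z\}.$$

In the rest of this section we take
$$a(x,y)=(x/2,y),\qquad b(x,y)=(x,\beta(y)),$$
where $\beta$ is a diffeomorphism of $\R$ with $\beta(y)=2y/(1+y)$ on $[0,1]$.
The points $\beta^j(1/2)=2^j/(1+2^j)$ are rational, and they accumulate only
at $0$ and $1$.

\medskip\noindent
{\it Proof of Theorem {\rm\ref{smooth}}.}
Cut the manifold $L$ into one-ended parts $N_1^\circ,N_2^\circ,\dots$ along surfaces of genus
at most $d$, where $d\geq4$. For each $g\leq d$, fix an orientation reversing
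diffeomorphism $r_g$ of $\partial C_g$. Fill every boundary component with a
copy of the appropriate $C_g$, compatibly with the orientation of $L$. We can do so in such
a way that the two sides of each cutting surface are identified by $r_g$.
By Proposition \ref{tiles} (1), each $N_n^\circ$ is obtained from $Y$ by replacing
the $H_{ij}$ with members of $\BB$.

Take in $Z$ one point $(1+\frac1{10n},\frac12)$ for each part $N_n^\circ$.
Then $S$ is the product of two discrete sets with countable closures.
Add to $V_1$ the products $B\times\R^2$, $B\in\BB$, and distinguish in each of them as many
leaves $B\times\{(1/m,0)\}$, $m\geq1$, as there are copies of $B$ to be used.
The manifold $L$ is obtained from the distinguished leaves by gluing their
boundary components in pairs. The gluing maps are the identity of $\partial H$ and the
maps $r_g$. The singular set is empty, so Proposition \ref{glue} gives the
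theorem.
\hfill$\square$

\medskip\noindent
{\it Proof of Theorem {\rm\ref{univ}}.}
Let $\BB_0$ be the set of members of $\BB$, for $d=4$, which have connected boundary.
Choose a Cantor set $A\subset I$ whose elements, together with $1$, are linearly
independent over $\Q$. Such sets exist in every interval, by a nested interval
construction (see \cite{My}). Choose a continuous surjection
$\alpha\mapsto(B_{ij}(\alpha))$ from $A$ onto the compact space of all families of
members of $\BB_0$ indexed by $i\geq1$ and $j\in\Z$.

Take $Z=A\times\{1/2\}$. On $\overline S$ the second coordinate is rational, and
the first is $0$ or $2^{-i}\alpha$ with $\alpha\in A$. By linear independence, the sum of the
two coordinates is injective on $\overline S$. The sets
$$S_{ijB}=\{a^ib^j(\alpha,1/2)\mid B_{ij}(\alpha)=B\}$$
are disjoint, compact, and open in $\overline S$. Hence their images under this
sum satisfy the hypothesis of Lemma \ref{delay}.

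Choose distinct points $m_B\in\R/\Z$, $B\in\BB_0$, with disjoint
$\delta$-neighborhoods. Attach a plug to $V_1$ as in the proof of
Proposition \ref{glue}, taking for $y$ a small multiple of the sum of the coordinates.
Choose the delay on $S_{ijB}$ to be congruent to $m_B$ modulo $1$. The cylinders
starting in $S_{ijB}$ then exit through the window
$Q_B=\{|t-m_B|<\delta,\ |y|<\delta\}$, in a compact subset which does not depend on $i$ and
$j$. Glue $B\times Q_B$ to this window, delete the remaining boundary, and apply
Lemma \ref{close}.

The leaf corresponding to $\alpha$ is diffeomorphic to $Y$ with each
$H_{ij}$ replaced by $B_{ij}(\alpha)$. By Proposition \ref{tiles} (1), applied with the empty
family of embeddings, every connected orientable one-ended $3$-manifold occurs in this way.
\hfill$\square$

\section{Cuts of unbounded genus}

We now prove Theorem \ref{main}. The cutting surfaces no longer fit into
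finitely many tiles, so we place them along the chain, as in
Proposition \ref{tiles} (2). The map $b$ will be chosen to steer each leaf past
its cutting surfaces at the right heights.

\medskip\noindent
{\it Proof of Theorem {\rm\ref{main}}.}

\medskip\noindent
{\bf Cutting $L$.}
Exhaust $L$ by compact connected submanifolds $L_1\subset\Int L_2\subset\cdots$
such that every component of $L-\Int L_n$ is noncompact and has connected boundary.
This is arranged by filling in compact complementary components and by joining
boundary components with tubes. The manifold $L_1$ and the components of the
$L_{n+1}-\Int L_n$ are the vertices of a rooted tree in which every vertex has a child.
Selecting one child of each vertex divides the tree into rays. Thus $L$ is cut
by a locally finite family of closed connected surfaces $\Sigma_1,\Sigma_2,\dots$
into one-ended parts $N_1^\circ,N_2^\circ,\dots$, and the adjacency graph of the parts is
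a tree.

Put $\varepsilon_n=1/(100n)$, and let $\tau_n$ be given by Lemma \ref{delay} for
the sets $\{\varepsilon_n\}$. By adding small trivial handles to $\Sigma_n$, we
make its genus $g_n$ at least $\tau_n$. The parts remain one-ended. There is then
a function $\psi$ with delay $g_n$ at $\varepsilon_n$ for all $n$. After
multiplication by a cutoff function, its support lies in $J=(-1/20,1/20)$. Put
$$\psi_1(y)=\psi(y-\tfrac18)+\psi(y+\tfrac18),\qquad
y_n^\pm=\varepsilon_n\pm\tfrac18,\qquad J^\pm=J\pm\tfrac18 .$$
The delay of $\psi_1$ is $g_n$ at both points $y_n^\pm$, and it is infinite on $J$.

Give the parts signs $\pm$ so that adjacent parts have opposite signs. Orient
the positive parts like $L$ and the negative parts oppositely. We can then
identify each $\Sigma_n$ with $\partial C_{g_n}$ in such a way that filling it with
$C_{g_n}$ is compatible with the orientation on both sides. Apply
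Proposition \ref{tiles} (2), with $d=4$, to every part. It orders the boundary
components of the part, and it gives lower bounds for the distances between their
heights.

Let $E$ consist of the numbers $y_n^\pm$ and of one number $\varepsilon_p$ for each part
$N_p^\circ$. It is a discrete subset of $(-1/4,1/4)$ which accumulates at most at
$0$ and $\pm1/8$. We define an injection $\sigma:E\to E$. If $N_p^\circ$ has the
sign $\pm$ and its ordered boundary components are
$\Sigma_{k_1},\Sigma_{k_2},\dots$, then $\sigma$ maps
$$\varepsilon_p\mapsto y_{k_1}^\pm\mapsto y_{k_2}^\pm\mapsto\cdots .$$
If this sequence is finite, $\sigma$ maps its last term to $\varepsilon_p$.
By Lemma \ref{delay}, there are functions $\psi_2$ and $\psi_3$ whose delays
satisfy
$$T_2(y)+\sigma(y)\in\Z,\qquad T_3(\sigma(y))+y\in\Z\qquad(y\in E).$$
We also make $T_2(y_{k_m}^\pm)$ larger than the lower bound for the distance
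from $\Sigma_{k_m}$ to $\Sigma_{k_{m+1}}$.

\medskip\noindent
{\bf The map $b$.}
Let $D$ be the closed disk of radius $1/5$ about $(1,0)$. Embed in $\Int D$,
preserving orientation, three disjoint copies $\Pi_1,\Pi_2,\Pi_3$ of the
rectangle $[-\frac{13}4,\frac{13}4]\times[-\frac14,\frac14]$. From now on $(x,y)$
denotes the coordinates of these rectangles. On the part $x\leq9/4$ of $\Pi_k$,
let $b$ be the time one map of $\xi_{\psi_k}$. Its image is the part $x\geq-9/4$.
On the squares $\{(3+r,y)\mid |r|\leq1/4\}$, define $b$ by
\begin{align*}
(3+r,y)&\mapsto(-3+r,\,y)&&\text{from $\Pi_1$ to $\Pi_2$, and from $\Pi_3$ to $\Pi_1$},\\
(3+r,y)&\mapsto(-3-y,\,r)&&\text{from $\Pi_2$ to $\Pi_3$}.
\end{align*}
So far $b$ is an orientation preserving embedding of six disjoint disks.
By the disk theorem, it extends to the end map of a smooth isotopy $b_t$,
$0\leq t\leq1$, supported in $\Int D$, with $b_0=\mathrm{id}$. We take the
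isotopy to be stationary near $t=0$ and $t=1$.

By our choice of $T_2$ and $T_3$, the forward orbit of $(3,y)\in\Pi_1$, for $y\in E$,
passes successively through
$$(3+\sigma(y),y)\in\Pi_2,\qquad(3,\sigma(y))\in\Pi_3,\qquad
(-3,\sigma(y))\in\Pi_1 .$$
If $\sigma(y)=y_n^\pm$, it then goes from $x=-2$ to $x=2$ in exactly $g_n$ steps and
reaches $(3,\sigma(y))\in\Pi_1$. If $\sigma(y)=\varepsilon_p$, it converges to
$(0,\varepsilon_p)\in\Pi_1$.

Put $z_p=(3,\varepsilon_p)\in\Pi_1$. The backward orbit of $z_p$ converges to
$(0,\varepsilon_p)$. Its forward orbit crosses $\Pi_1$ along the lines
$y=y_{k_1}^\pm,y_{k_2}^\pm,\dots$ which belong to $N_p^\circ$, in this order.
The orbits of the points $z_p$ are infinite and disjoint.

Their union $O$ is discrete. Indeed, in each rectangle it lies on the mutually isolated
lines $y\in E$, and it is discrete on each of these lines. Its closure is countable. To see
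this, note that the points of $O$ in the end squares of the rectangles have
countable closure, because $\overline E$ is countable. A point of $\overline O$ with
$x\neq0$ is a finite number of steps away from this closure, and a point of $\overline O$ with $x=0$
has $y\in\overline E$.

\medskip\noindent
{\bf The suspension.}
Let $a(q)=q/2$. The disks $a^k(D)$, $k\in\Z$, are disjoint. Extend $b_t$ by
$a^kb_ta^{-k}$ on $a^k(D)$ and by the identity elsewhere. Put $b=b_1$, and define
$b_t$ for all real $t$ by $b_{t+1}=b_t\circ b$. These homeomorphisms commute with $a$ and
preserve $\lambda$ and $I\times\R$. They are smooth away from the origin.
Their generating vector field $\eta_t$ satisfies $\eta_t(q/2)=\eta_t(q)/2$, so it is
Lipschitz.

Form $V_0$ and $V_1$ as in \S4, with $Z=\{z_p\}$. Since $b$ is not smooth at the
origin, we have to specify the smooth structure. The translates of $H$ are
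disjoint, so there is a smooth function $\hat v(u,v,w)$ which vanishes near $H$
and for which $\hat v-v$ is $\Z^2$-periodic. We use $q'=b_{\hat v}(q)$ as a
coordinate in place of $q$. The equation of $\widetilde V$ keeps its form, and so does the
subset $H\times Q$. The two generators of $\Z^2$ now act on $q'$ by $a$ and by the
identity. Thus $V_1$ is a smooth manifold. Its foliation is given by
$$dq'=\eta_{\hat v}(q')\,d\hat v .$$
It is Lipschitz, and it is $C^\infty$ except on a compact subset of the leaf
$q=0$ which misses the boundary. This leaf lies in the closure $X$ of the
distinguished leaves, and it is not one of them. So $V_1$ is a piece.
The set $S=\bigcup_{i\geq1}a^i(O)$ is discrete and has countable closure.

\medskip\noindent
{\bf Joining the leaves.}
The image of $Y\times D$ in $V_0$ is the product of the capped half-cylinder, with
coordinates $(u,w)$, and the mapping torus of $b|D$. Over $\Pi_1$, the map $b$ is
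the time one map of $\xi_{\psi_1}$. Therefore the mapping torus, with its
suspension flow, contains the part $\{|x|<9/4,\ |y|<1/4\}$ of $\Lambda_{\psi_1}$.
Here $t=v$ modulo $1$, and the vector field $\partial_v$ along the leaves
is $\partial_t+\xi_{\psi_1}$.

Write $C_\infty=\{h\leq0\}$, where $h:Y\to[-1,\infty)$ is smooth and $1$-periodic
in $v$, and has $0$ as a regular value. At heights within $1/5$ of an integer, $C_\infty$ is just
the tube. There we take $h$ to be independent of $v$, and equal on the tube to
$\rho^2-1$, where $\rho$ is the normalized distance from the axis.
Let $\kappa$ be a smooth even function with $\kappa=0$ on $[-2,2]$, $\kappa'>0$ on
$(2,\infty)$, and $\kappa(2.1)>1$. In the above coordinates put
$$\Omega^\pm=\{y\in J^\pm,\ h(u,t,w)+\kappa(x)\leq0\},$$
and let $\partial\Omega^\pm$ be the subset where equality holds.
The closures of these sets are disjoint from each other and from $H\times\overline Q$.
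The sets $X\cap\Omega^\pm$ are compact.

The orbits along the lines $y=y_n^\pm$ cross $x=-2$ and $x=2$ at integer times.
Hence $x\equiv t$ modulo $1$ on the part of $X\cap\Omega^\pm$ where $|x|\geq1$.
It follows that, near $X$, the set $\partial\Omega^\pm$ is a hypersurface transverse to the leaves.
Where $|x|\leq2$, this is because $0$ is a regular value of $h$.
Where $|x|>2$, the derivative of $h+\kappa$ along $\partial_v$ is
$\kappa'(x)\neq0$.

It also follows that the leaf $Y_{z_p}$ meets $\Omega^+\cup\Omega^-$ in one
translate of $C_{g_n}$ for each boundary component $\Sigma_n$ of $N_p^\circ$.
These translates occur in the prescribed order. By our choice of $T_2$, they are far
enough apart for Proposition \ref{tiles} (2).

The translation $\Theta:y\mapsto y+1/4$ from $\{y\in J^-\}$ to $\{y\in J^+\}$
preserves the foliation. It maps $\Omega^-$ onto $\Omega^+$ and $X\cap\Omega^-$
onto $X\cap\Omega^+$. Let $U$ be a small open neighborhood of
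$X\cap\partial\Omega^-$ in $\partial\Omega^-$. Delete from $V_1$ the closures of
$\Omega^\pm$, except for $U$ and $\Theta(U)$, and glue $U$ to $\Theta(U)$ by
$\Theta$. For every $n$, this joins the two copies of $\partial C_{g_n}$ by the
identity.

The result $V_2$ is again a piece. Only (c) needs to be checked. Near $U$ and
$\Theta(U)$, the leaves are framed by $\partial_u,\partial_v,\partial_\theta$, and
$\Theta$ preserves this frame. Let $\mathbf n$ be the unit normal of $U$ in the leaves. Along the
seam, the vector field coming from one side is $e=\partial_v$. The one coming
from the other side is its reflection $e-2\langle e,\mathbf n\rangle\mathbf n$.
As a function of $\mathbf n$, this is an even map $S^2\to S^2$, so it has degree zero.
Hence the two fields are homotopic, and they can be patched.

By Proposition \ref{tiles} (2), the manifold $L$ is obtained from the distinguished
leaf of $V_2$ by gluing a member of $\BB$ to each boundary component
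$\partial H_{ij}$. We add the products $B\times\R^2$ as in the proof of
Theorem \ref{smooth}, and we apply Proposition \ref{glue}. The two copies of the
singular set lie in two leaves other than $L$. This proves Theorem \ref{main}.
\hfill$\square$

\medskip
The method leaves the following questions open.

\begin{xque}
Is every open orientable $3$-manifold, with or without bounded cuts, a leaf of
a codimension $2$ $C^\infty$ foliation of a closed manifold?
\end{xque}

\begin{xque}
Does Theorem \ref{main} hold for non-orientable $3$-manifolds, or for
$4$-manifolds?
\end{xque}

\section{Higher codimensions}

Multiplying a foliated manifold by the torus $T^{q-2}$, foliated by points,
raises the codimension from $2$ to $q$ and does not change the leaves.
So Theorems \ref{smooth} and \ref{univ} hold in every codimension $q\geq2$, on closed
manifolds of dimension $q+3$. Combining Theorem \ref{main} in the same way with the example of Ghys
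\cite{G1}, we obtain

\begin{Thm}
Let $q$ be a positive integer. Every connected orientable $3$-manifold without
boundary is diffeomorphic to a leaf of a codimension $q$ Lipschitz foliation of a
closed manifold if and only if $q\geq2$.
\end{Thm}

\begin{thebibliography}{INTT}

\bibitem[A]{A} I. Agol,
{\it Chainmail links and L-spaces}, arXiv:2306.10918.

\bibitem[AB]{AB} J. A. \'Alvarez L\'opez and R. Barral Lij\'o,
{\it Bounded geometry and leaves}, Math. Nachr. 290 (2017), 1448--1469.

\bibitem[CC]{CC} J. Cantwell and L. Conlon,
{\it Every surface is a leaf}, Topology 26 (1987), 265--285.

\bibitem[G1]{G1} \'E. Ghys,
{\it Une vari\'et\'e qui n'est pas une feuille}, Topology 24 (1985), 67--73.

\bibitem[G2]{G2} \'E. Ghys,
{\it Topologie des feuilles g\'en\'eriques}, Ann. of Math. 141 (1995), 387--422.

\bibitem[GS]{GS} R. E. Gompf and A. I. Stipsicz,
{\it $4$-Manifolds and Kirby Calculus}, Grad. Stud. Math. 20,
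Amer. Math. Soc., 1999.

\bibitem[IM]{IM} T. Inaba and K. Masuda,
{\it Foliations on the open $3$-ball by complete surfaces}, arXiv:1911.03837.

\bibitem[INTT]{INTT} T. Inaba, T. Nishimori, M. Takamura and N. Tsuchiya,
{\it Open manifolds which are non-realizable as leaves},
Kodai Math. J. 8 (1985), 112--119.

\bibitem[L]{L} W. B. R. Lickorish,
{\it A representation of orientable combinatorial $3$-manifolds},
Ann. of Math. 76 (1962), 531--540.

\bibitem[MP]{MP} S. Matveev and M. Polyak,
{\it A geometrical presentation of the surface mapping class group and surgery},
Comm. Math. Phys. 160 (1994), 537--550.

\bibitem[Me]{Me} G. Meigniez,
{\it Quasicomplementary foliations and the Mather--Thurston theorem},
Geom. Topol. 25 (2021), 643--710; arXiv:1808.02377.

\bibitem[MC]{MC} C. Meni\~no Cot\'on,
{\it Nonperiodic leaves of codimension one foliations}, arXiv:2404.10485.

\bibitem[My]{My} J. Mycielski,
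{\it Independent sets in topological algebras}, Fund. Math. 55 (1964), 139--147.

\bibitem[Sc]{Sc} P. A. Schweitzer,
{\it Riemannian manifolds not quasi-isometric to leaves in codimension one
foliations}, Ann. Inst. Fourier 61 (2011), 1599--1631; arXiv:0911.4665.

\bibitem[So]{So} J. D. Sondow,
{\it When is a manifold a leaf of some foliation?},
Bull. Amer. Math. Soc. 81 (1975), 622--624.

\bibitem[T]{T} W. Thurston,
{\it The theory of foliations of codimension greater than one},
Comment. Math. Helv. 49 (1974), 214--231.

\bibitem[Wa]{Wa} A. H. Wallace,
{\it Modifications and cobounding manifolds}, Canad. J. Math. 12 (1960), 503--528.

\bibitem[Wi]{Wi} F. W. Wilson,
{\it On the minimal sets of non-singular vector fields},
Ann. of Math. 84 (1966), 529--536.

\end{thebibliography}

\end{document}
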